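\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\bO}{\overline{\mathcal O}}
\newcommand{\Inv}{\mathcal I^*(\mathcal O)}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Elasticity and conductor of non-principal orders]{The elasticity and the conductor of non-principal orders in algebraic number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A criterion of Halter-Koch decides whether an order in an algebraic number field has finite elasticity. We estimate the size of the elasticity for all orders satisfying it. The elasticity of the monoid of invertible ideals equals the largest normalized exponent of the conductor, up to a polylogarithmic factor that depends neither on the field nor on its degree. This extends to atoms of arbitrary value the conductor bounds that Kainrath and Rago proved for atoms of value at most one and two. We also show that the elasticity of this monoid controls its catenary and tame degrees, and that every order of elasticity less than $4/3$ is half-factorial.
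\end{abstract}

\maketitle

\section{Introduction and Main Result}

Let $\cO$ be an order in an algebraic number field and $\bO$ its integral closure. The elasticity $\rho(\cO)$ is the supremum of $k/l$ over all equations $u_1\cdots u_k=v_1\cdots v_l$ between atoms of $\cO$, and $\cO$ is half-factorial if $\rho(\cO)=1$. The same definition applies to the monoid $\Inv$ of invertible ideals. Since $\mathcal I^*(\bO)$ is factorial, $\rho(\Inv)$ measures the non-uniqueness caused by the singularities of $\cO$ rather than by its Picard group.

For the principal order it is classical that $\rho(\bO)=\max\{1,\mathsf D(\Pic(\bO))/2\}$, where $\mathsf D$ is the Davenport constant. For an arbitrary order, Halter-Koch \cite[Corollary 4]{HK} proved that $\rho(\cO)$ is finite if and only if exactly one prime ideal of $\bO$ lies over each prime ideal of $\cO$. Philipp \cite{Ph} drew attention to the lack of explicit results for non-principal orders and supplied them when $\Inv$ is half-factorial. Rago \cite{Ra} then characterized the orders with $\rho(\cO)=1$. Between the two extremes, formulas are known for special families, notably for quadratic orders and for orders with prime conductor \cite{BGR,KM}.

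It is easy to see that small exponents in the conductor force $\rho(\Inv)$ to be small. For the converse one must show that some element of large value is irreducible, in a ring that has no explicit description. We know of two such results that hold in arbitrary degree. Kainrath \cite{Ka} showed that the conductor of a local order has exponent at most $2$ if all atoms have value $1$. Rago \cite[Proposition 3.3]{Ra} showed that the exponent is at most $4$ if all atoms have value at most $2$. We prove a nearly linear bound with no restriction on the atoms.

\begin{theorem}\label{main}
Let $\cO$ be a non-principal order of finite elasticity in an algebraic number field, with conductor $(\cO:\bO)=\fP_1^{\alpha_1}\cdots\fP_n^{\alpha_n}$ and Picard group $G$. Define $e_i$ by $(\fP_i\cap\cO)\bO=\fP_i^{e_i}$, and set
\[
\kappa=\max_i\frac{\alpha_i}{e_i},\qquad \ell=2^{29}\max_i\,(\log_2 8\alpha_i)^4 .
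\]
Then
\begin{enumerate}
\item $\dfrac{\kappa}{\ell}\le\rho(\Inv)<\kappa+1$;
\smallskip
\item $\max\Big\{\dfrac{\mathsf D(G)}2,\ \dfrac{\kappa}{\ell\exp(G)}\Big\}\le\rho(\cO)<\mathsf D(G)(\kappa+1)$.
\end{enumerate}
\end{theorem}

The new assertions are the lower bounds involving $\kappa$. Part (1) is best possible apart from the factor $\ell$: if $p$ is inert in a quadratic field and $\cO=\Z+p^\alpha\bO$, then $\rho(\Inv)=\kappa=\alpha$. We have not optimized the constant, and we do not know whether the logarithms can be removed.

Two further results follow in Section \ref{sec:cons}. The catenary degree and the tame degree of $\Inv$ are at most $8\ell\rho(\Inv)$ (Corollary \ref{cor:tame}). Moreover, \emph{no order has elasticity strictly between $1$ and $4/3$} (Theorem \ref{thm:gap}). In contrast, every real number $\ge1$ is the elasticity of a Dedekind domain \cite{AA}.

None of these statements holds for finitely primary monoids in general. The numerical monoid generated by $e$ and $e+1$ has conductor $e(e-1)$, catenary degree $e+1$ and elasticity $1+1/e$. A proof must therefore use the addition of the ring.

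Our argument has three steps. First, we show that the $r$-fold products of elements of an additive subgroup of a finite local ring fill an exponentially small part of their additive span, unless that span is a ring. Second, if all atoms of a local order have small value, then the sunflower lemma splits off $r$ factors of equal value from every element of large value. By the first step, the ideal of these elements is then close to being a module over a certain overring. Third, we compare two such ideals and find that this cannot happen far below the conductor.

Section \ref{sec:pre} fixes the notation. The three steps are Proposition \ref{prop:sparse}, Lemma \ref{lem:stable} and Theorem \ref{thm:local}, and Theorem \ref{main} is deduced at the end of Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

We follow \cite{GHK} for factorization theory. Rings are commutative, and subrings contain $1$. A subring of a finite local ring is again local.

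The distinction between products and sums of products is essential here. If $X$ is a subset of a ring and $Y$ a subset of a module over it, then
\[
X\cdot Y=\{xy\mid x\in X,\ y\in Y\},
\]
while $XY$ denotes the additive group generated by $X\cdot Y$. Likewise, $X^{(r)}$ is the set of products of $r$ elements of $X$, and $X^r$ is the additive group it generates, with $X^0=\Z\cdot1$.

\subsection*{Orders}
We use the following facts \cite[Theorem 3.7.1 and Corollary 2.11.16]{GHK}. The monoid $\Inv$ is the coproduct of the monoids $(\cO_\fp\setminus\{0\})/\cO_\fp^\times$, where $\fp$ runs over the non-zero primes of $\cO$. We accordingly regard a non-zero element of $\cO_\fp$ as an invertible ideal of $\cO$ supported at $\fp$. Factorization in $\cO$ is factorization in the submonoid of principal ideals. The group $G=\Pic(\cO)$ is finite, and each class contains infinitely many invertible prime ideals.

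The Davenport constant $\mathsf D(G)$ is the largest length of a minimal zero-sum sequence over $G$. Thus an atom of $\cO$ is a product of at most $\mathsf D(G)$ atoms of $\Inv$. Multiplying a minimal zero-sum sequence of maximal length by its negative gives, as usual, $\rho(\cO)\ge\mathsf D(G)/2$.

\subsection*{The local setting}
Throughout, $V$ is a discrete valuation ring with finite residue field $L$, quotient field $K$, prime element $\pi$ and normalized valuation $v$. Further, $R$ is a subring of $V$ containing $\pi^\alpha V$, where $\alpha\ge0$ is chosen minimal. Then $R^\times=R\cap V^\times$, and $\nu=(V^\times:R^\times)$ is finite. We set
\[
I_j=R\cap\pi^jV\quad(j\in\Z),
\]
and we denote by $e$ and $M$ the least and the largest value of an atom of $R$. We fix $x\in R$ with $v(x)=e$.

By Halter-Koch's criterion, every localization of an order of finite elasticity at a non-zero prime is such a ring. At $\fP_i\cap\cO$ we have $\alpha=\alpha_i$ and $e=e_i$, and at all other primes $R=V$.

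Suppose that $R\ne V$. An element of value at least $\alpha+e$ is the product of $x$ and a non-unit of $R$. Hence
\begin{equation}\label{eq:upper}
e\le\alpha\quad\text{and}\quad M\le\alpha+e-1 .
\end{equation}
For non-zero $a,b\in R$ we have
\begin{equation}\label{eq:torsion}
a^{\nu v(b)}R^\times=b^{\nu v(a)}R^\times .
\end{equation}
Every factorization length of $a$ lies between $v(a)/M$ and $v(a)/e$. Together with \eqref{eq:torsion}, this gives the well-known formula $\rho(R)=M/e$.

A \emph{lattice} is an additive subgroup $I\subset K$ with $\pi^cV\subset I\subset\pi^{-c}V$ for some $c$. The \emph{density} of a subset $Z\subset I$ is the limit, as $c\to\infty$, of the proportion of classes in $I/\pi^cV$ that meet $Z$. These proportions are non-increasing, so the limit exists. Density is finitely subadditive, and it is unchanged when $Z$ and $I$ are multiplied by the same element of $K^\times$.

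\begin{lemma}\label{lem:growth}
The function $g(j)=(\pi^jV:I_j)$ is non-increasing on $\Z$, and $g(j)\ge2g(j+e)$ for all $j<\alpha$.
\end{lemma}

\begin{proof}
For $i\ge0$ we have $g(j)/g(j+i)=(\pi^jV:I_j+\pi^{j+i}V)$. If this index is $1$ for $i=e$, then $\pi^jV=I_j+x^n\pi^jV$ for all $n$. Taking $n$ large gives $\pi^jV=I_j$, so $j\ge\alpha$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection*{Product sets in finite local rings}
We begin with a variant of the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}; see \cite{BL} for other versions in algebras. The proof adapts their transform argument. The hypothesis on $D$ allows us to work with subfields only.

\begin{lemma}\label{lem:kneser}
Let $T$ be a finite local ring, and let $X,D\subset T$ be additive subgroups containing $1$ such that $D\subset T^\times\cup\{0\}$. Set $H=\{\tau\in T\mid\tau XD\subset XD\}$. Then $|X|\,|D|\le|XD|\,|H|$.
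\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the maximal ideal of $T$ and $|T/\mathfrak n|=p^f$ with $p$ prime. Since $p\cdot1\in D\cap\mathfrak n=0$, the ring $T$ is an $\mathbb F_p$-algebra. Choose a finite extension $k$ of $\mathbb F_p$ of degree prime to $f$ with $|k|>f+1$. Tensoring with $k$ preserves the hypotheses, the dimensions, and the formation of $XD$ and $H$. We may therefore assume that $T$ is a $k$-algebra of residue degree $f$ and that $X,D$ are $k$-subspaces. We must show that
\[
\dim H\ge\delta:=\dim X+\dim D-\dim XD .
\]
With $Q=|T/\mathfrak n|$, the set $F=\{\tau\in T\mid\tau^Q=\tau\}$ is a field that contains $k$ and maps isomorphically onto $T/\mathfrak n$. For $\tau\in T$ and large $i$, the element of $F$ congruent to $\tau$ is $\tau^{Q^i}$.

Fix a unit $a\in X$, and consider the pairs of subspaces $(U,Y)$ with
\[
aD\subset U,\qquad 1\in Y\subset D,\qquad UY\subset XD,\qquad \dim U+\dim Y=\dim X+\dim D .
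\]
One such pair is $(X+aD,\,D\cap a^{-1}X)$. Choose a pair with $\dim Y$ minimal. For a unit $u\in U$, the pair $(U+uY,\,Y\cap u^{-1}U)$ has the same properties, so $uY\subset U$. Since $T$ is local and $a\in U$, the space $U$ is spanned by its units. Hence $U$ is a $k[Y]$-module.

The field $E=k[Y]\cap F$ has the same image in $T/\mathfrak n$ as $k[Y]$, and $Y$ embeds in $T/\mathfrak n$. As $U\subset XD$, we obtain
\[
\dim E\ge\dim Y\ge\delta\quad\text{and}\quad EaD\subset U\subset XD .
\]
Thus $X$ is the union of $X\cap\mathfrak n$ and the subspaces $X_E=\{a\in X\mid EaD\subset XD\}$, where $E$ runs over the fields with $k\subset E\subset F$ and $\dim E\ge\delta$. These are at most $f+1<|k|$ subspaces, so one of them equals $X$. It is not $X\cap\mathfrak n$. Hence $E\subset H$ for one of these fields $E$.
\end{proof}

The next lemma gives an inequality of Kneser type for an arbitrary pair of subgroups, at the price of passing to a quotient. For the use of duality in linear addition theorems, compare \cite{BSZ}. Bars denote images.

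\begin{lemma}\label{lem:quotient}
Let $T$ be a finite local ring and $N$ a finite $T$-module. Let $X\subset T$ and $B\subset N$ be additive subgroups with $1\in X$ and $C=XB\ne N$. Then there are a quotient module $\bar N$ of $N$ and a subfield $H$ of $\bar T=T/\Ann(\bar N)$ such that
\[
\bar C\ne\bar N,\qquad H\bar C=\bar C,\qquad |H\bar X|\,|H\bar B|\le|H|\,|\bar C| .
\]
\end{lemma}

\begin{proof}
Choose $\bar N$ of least order with $\bar C\ne\bar N$, and omit the bars. Then $C+N'=N$ for every non-zero submodule $N'$.

Let $N^\vee=\Hom(N,\Q/\Z)$, and let $\psi\in N^\vee$ be non-zero with $\psi(C)=0$. Then $\psi$ vanishes on no non-zero submodule of $N$, so $T\psi=N^\vee$. Fix one such element $\varphi$. Since $N$ is faithful, $\tau\mapsto\tau\varphi$ is an isomorphism $T\to N^\vee$. Hence $(\tau,n)\mapsto\varphi(\tau n)$ is a perfect pairing of $T$ and $N$.

Let $D\subset T$ be the orthogonal complement of $C$. It contains $1$. Each non-zero $d\in D$ is a unit, because $d\varphi$ generates $N^\vee$. The orthogonal complement of $XD$ is
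\[
B'=\{n\in N\mid Xn\subset C\},
\]
and we have $B\subset B'$ and $XB'=C$. The ring $H=\{\tau\in T\mid\tau XD\subset XD\}$ therefore preserves $B'$, hence $C$, and hence $D$. In particular $H\subset D$, so $H$ is a field. Lemma \ref{lem:kneser}, applied to $HX$ and $D$, now gives
\[
|HB|\le|B'|=\frac{|N|}{|XD|}\le\frac{|N|\,|H|}{|D|\,|HX|}=\frac{|C|\,|H|}{|HX|}.\qedhere
\]
\end{proof}

For finite fields, part (1) of the following proposition is due to Kainrath \cite[Theorem 2.6]{Ka}.

\begin{proposition}\label{prop:sparse}
Let $T$ be a finite local ring and $A\subset T$ an additive subgroup containing $1$. Let $r\ge4$ be a power of $2$, and set $\theta_r=(63/64)^{r/4}$.
\begin{enumerate}
\item If $A\cdot A=A^2$, then $A^2$ is a ring.
\item If $A^r$ is not a ring, then $|A^{(r)}|\le\theta_r|A^r|$.
\item If $B\subset T$ is an additive subgroup with $A^{r+1}B\ne A^rB$, then $|A^{(r)}\cdot B|\le2\theta_r|A^rB|$.
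\end{enumerate}
\end{proposition}

\begin{proof}
The proportion of a subset in a finite group does not decrease when we pass to a quotient group. We use this repeatedly.

We start with a reduction for (1) and (2), in which $r=2$ is also allowed. Suppose that $A^r$ is not a ring, and replace $T$ by $\Z[A]$. Apply Lemma \ref{lem:quotient} with $N=T$ and $X=B=A^{r/2}$. Then replace $T$ by $\bar T$ and $A$ by $H\bar A$. This does not decrease $|A^{(r)}|/|A^r|$. We may thus assume that $A$ is a vector space over a subfield $H$ with $h$ elements, and that
\begin{equation}\label{eq:reduced}
T=\Z[A],\qquad A^r\ne T,\qquad |X|^2\le h|A^r|\quad\text{for }X=A^{r/2}.
\end{equation}
Neither $A$ nor $X$ is a ring, since it would be equal to $T$.

A \emph{line} will mean a one-dimensional $H$-subspace. Let $Y\subset T$ be a union of $n\ge1$ lines, so that $|Y|=1+(h-1)n$. Counting unordered pairs of lines gives the first inequality in
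\begin{equation}\label{eq:lines}
|Y\cdot Y|\le1+(h-1)\frac{n(n+1)}2\le\frac{|Y|^2}{h}.
\end{equation}
The last two terms differ by $(h-1)(n-1)\big(\frac n2-\frac{n-1}h\big)$. This proves the second inequality and shows that it is strict for $n\ge2$.

\smallskip
(1) Take $r=2$ and $Y=A$. Since $A\ne H$, \eqref{eq:reduced} and \eqref{eq:lines} give $|A\cdot A|<|A^2|$.

\smallskip
(2) First let $r=4$, and let $n$ be the number of lines in $X=A^2$. Call such a line \emph{good} if it is spanned by a unit and is not of the form $Ha^2$ with $a\in A$. We have $|A|\le|X|/2$. The proportion of units in $X$ is at least $1/2$, and it is at least the proportion of units in $A$. Hence the number $q$ of good lines satisfies
\[
q\ge\frac{|X\cap T^\times|-|A\cap T^\times|}{h-1}\ge\frac{|X|}{4(h-1)}\ge\frac n4 .
\]
Every line in $A^{(4)}$ is the product of an unordered pair of lines in $A\cdot A$, with repetition allowed. Let $\{Hab,Hcd\}$ be a pair of good lines, where $a,b,c,d\in A$. These four elements are units, $Ha\ne Hb$, and $Hc\ne Hd$. The pairs $\{Hac,Hbd\}$ and $\{Had,Hbc\}$ have the same product as the given pair. The first equals it only if $Hb=Hc$ or $Ha=Hd$, and the second only if $Hb=Hd$ or $Ha=Hc$. Any combination of these conditions forces $Ha=Hb$ or $Hc=Hd$.

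So each pair of good lines in $A\cdot A$ shares its product with another pair. The number of lines in $A^{(4)}$ is therefore at most
\[
\frac{n(n+1)}2-\frac{q(q+1)}4\le\frac{31}{32}\cdot\frac{n(n+1)}2 .
\]
By \eqref{eq:reduced} and \eqref{eq:lines}, $|A^{(4)}|\le1+\frac{31}{32}(|A^4|-1)\le\frac{63}{64}|A^4|$.

For $r\ge8$ we use induction on $r$, over all finite local rings. As $X$ is not a ring, the set $Y=A^{(r/2)}$ satisfies $|Y|\le\theta_{r/2}|X|$. Hence
\[
|A^{(r)}|=|Y\cdot Y|\le\frac{|Y|^2}h\le\theta_{r/2}^2|A^r|=\theta_r|A^r| .
\]

\smallskip
(3) Apply Lemma \ref{lem:quotient} to the ring $\Z[A]$, the module $N=\Z[A]B$, and $X=A^r$. The hypothesis ensures that $C=A^rB\ne N$. The group $H\bar X=(H\bar A)^r$ is not a ring, for otherwise it would be the whole image of $\Z[A]$, and $\bar C=\bar N$. By (2), the set $Y=(H\bar A)^{(r)}$ satisfies $|Y|\le\theta_r|H\bar X|$. Counting pairs of lines, with $h=|H|$, we find
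\[
|\bar A^{(r)}\cdot\bar B|\le1+\frac{(|Y|-1)(|H\bar B|-1)}{h-1}\le\frac{|Y|\,|H\bar B|}{h-1}\le\frac h{h-1}\,\theta_r|\bar C|\le2\theta_r|\bar C| .\qedhere
\]
\end{proof}

\subsection*{Factors of equal value}
We return to $R\subset V$ and fix the following parameters. Let $t=\lceil\log_2 2M\rceil$, let $r$ be the power of $2$ with $2^{10}t\le r<2^{11}t$, and set
\[
s=3t,\qquad w=4rt^2M .
\]
Since $M\le2^{t-1}$ and $(63/64)^{64}<1/2$, we have
\begin{equation}\label{eq:parameters}
w/r\le2^s\qquad\text{and}\qquad 2\theta_r<2^{1-4t}\le2^{-s}.
\end{equation}

\begin{lemma}\label{lem:sunflower}
Every sequence of $4rt^2$ integers between $1$ and $M$ has $r$ pairwise disjoint non-empty subsequences with the same sum.
\end{lemma}

\begin{proof}
We use the sunflower lemma of Erd\H os and Rado \cite{ER}: among more than $t!\,(r-1)^t$ distinct sets of size $t$, there are $r$ whose pairwise intersections all coincide.

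There are at least $(4rt)^t$ sets of $t$ indices, and the corresponding sums take at most $tM\le4^t$ values. So some value belongs to at least $(rt)^t>t!\,(r-1)^t$ sets. Choose $r$ of these by the sunflower lemma and remove their common intersection.
\end{proof}

\begin{lemma}\label{lem:stable}
For every integer $m>w$ there is $y\in R$ whose value $u=v(y)$ satisfies $m-w<ru\le m$ and for which
\[
A=y^{-1}I_u\qquad\text{and}\qquad C=I_u^rI_{m-ru}
\]
satisfy $(I_m:C)\le2^s$ and $AC=C$.
\end{lemma}

\begin{proof}
Factor a non-zero $z\in I_m$ into atoms, and select some of them whose values have a sum in $(m-M,m]$. Apply Lemma \ref{lem:sunflower} repeatedly to the values of the selected atoms, each time removing the $r$ subsequences obtained, until fewer than $4rt^2$ atoms remain. The removed atoms can be collected into $r$ factors of a common value $u$, and
\[
m\ge ru>m-M-(4rt^2-1)M=m-w .
\]
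Thus $z\in Z_u:=I_u^{(r)}\cdot I_{m-ru}$.

At most $w/r\le2^s$ values $u$ occur. For one of them, $Z_u$ has density at least $2^{-s}$ in $I_m$. Choose $y\in R$ of that value. Since $Z_u\subset C\subset I_m$, we have $(I_m:C)\le2^s$, and $Z_u$ has density at least $2^{-s}$ in $C$.

Now $Z_u=y^r(A^{(r)}\cdot I_{m-ru})$ and $C=y^rA^rI_{m-ru}$, where $1\in A\subset V$. Suppose that $AC\ne C$. Proposition \ref{prop:sparse}(3), applied in $V/\pi^cV$ for large $c$, shows that $Z_u$ has density at most $2\theta_r$ in $C$. This contradicts \eqref{eq:parameters}.
\end{proof}

\subsection*{The conductor of a local order}

\begin{theorem}\label{thm:local}
Let $V$ be a discrete valuation ring with finite residue field, and let $R\subset V$ be a subring with conductor $\pi^\alpha V$. If $M$ is the largest value of an atom of $R$, then
\[
\alpha<2^{29}M\lceil\log_2 2M\rceil^4 .
\]
\end{theorem}

\begin{proof}
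Apply Lemma \ref{lem:stable} with $m=10rw$ to obtain $y,u,A,C$. Then $u\ge9w$. Let $y_0$ be a power of $x$ with $w\le v(y_0)<2w$, and set
\[
T=\Z[A],\qquad z=y^ry_0 .
\]
We have $R\subset A\subset T$. Also $y_0\in I_{m-ru}$, so $z\in C$. Since $C$ is a $T$-module,
\begin{equation}\label{eq:sandwich}
zT\subset C\subset R\qquad\text{and}\qquad C\subset y^rT .
\end{equation}
We prove the following assertion.

\smallskip
\noindent\textbf{A.} \emph{There is $c\in K^\times$ with $v(c)\ge4rw$ and $I_{2u}^r\subset cR$.}

\smallskip
Set $E=y^{-2}I_{2u}$ and $N=y_0^{-1}T$. Both lattices contain $1$, and $z^{-1}C\subset N$ by \eqref{eq:sandwich}. For $0\le j\le s+1$ we have $2j\le r$, and so
\[
zE^j=y^{r-2j}y_0I_{2u}^j\subset I_m .
\]
Hence $(E^j+N:N)\le(I_m:C)\le2^s$ for these $j$. The ascending chain of the groups $E^j+N$ cannot have $s+1$ strict steps in this range. So there is $j\le s$ with
\[
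E^{j+1}\subset E^j+N .
\]
It follows by induction that $E^n\subset y_0^{-n}TE^j$ for all $n\ge0$. Indeed, this is clear for $n\le j$, and for $n>j$ we have $E^n\subset E^{n-1}+E^{n-j-1}N$.

Since $T\subset z^{-1}R$ and $E^j\subset y^{-2j}R$, we obtain
\[
I_{2u}^r=y^{2r}E^r\subset cR,\qquad\text{where }c=y^{r-2j}y_0^{-r-1}.
\]
Finally, $2j\le6t\le r/9$, so $v(c)\ge\frac89r\cdot9w-2w(r+1)\ge4rw$. This proves \textbf{A}.

\smallskip
Now apply Lemma \ref{lem:stable} with $m'=2ru+w$ to obtain $u'$ and $C'$. Then $u'>2u$. By \textbf{A},
\[
C'\subset I_{m'}\cap I_{2u}^r\subset\pi^{m'}V\cap cR=cI_{m'-v(c)} .
\]
With $g$ as in Lemma \ref{lem:growth}, this gives
\[
g(m'-v(c))\le(\pi^{m'}V:C')\le2^sg(m') .
\]
Suppose that $\alpha\ge m'$. Since $v(c)\ge4re$, Lemma \ref{lem:growth} gives $g(m'-v(c))\ge2^{4r}g(m')$. As $4r>s$, this is a contradiction. Therefore
\[
\alpha<m'\le21rw=84r^2t^2M<2^{29}t^4M .\qedhere
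\]
\end{proof}

\subsection*{Passing to the order}

\begin{proof}[Proof of Theorem \ref{main}]
For a non-zero prime $\fp$ of $\cO$, let $v_\fp$, $e_\fp$ and $M_\fp$ be the data attached to $R=\cO_\fp$. Set $\rho^*=\max_\fp M_\fp/e_\fp$. The function $\lambda=\sum_\fp v_\fp/e_\fp$ is additive on $\Inv$, and its values on atoms of $\Inv$ lie between $1$ and $\rho^*$. Hence $\rho(\Inv)\le\rho^*$. Equality holds because $\rho(\cO_\fp)=M_\fp/e_\fp$.

\smallskip
(1) The upper bound follows from \eqref{eq:upper}. At $\fp=\fP_i\cap\cO$, \eqref{eq:upper} also gives $M_\fp<2\alpha_i$, so $\lceil\log_2 2M_\fp\rceil\le\log_2 8\alpha_i$. By Theorem \ref{thm:local}, $\alpha_i\le\ell M_\fp$. Dividing by $e_i$ and taking the maximum gives $\kappa\le\ell\rho^*$.

\smallskip
(2) The values of $\lambda$ on atoms of $\cO$ lie between $1$ and $\mathsf D(G)\rho^*$. Thus $\rho(\cO)\le\mathsf D(G)\rho^*$. The bound $\rho(\cO)\ge\mathsf D(G)/2$ was recalled in Section \ref{sec:pre}. In view of (1), it remains to show that $\rho(\cO)\ge\rho^*/d$, where $d=\exp(G)$.

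Choose $R=\cO_\fp$ with $M/e=\rho^*$, and an atom $a\in R$ of value $M$. If the ideal of $\cO$ corresponding to $a$ is principal, set $\fq=\cO$. Otherwise let $\fq\ne\fp$ be an invertible prime ideal in the inverse class. In both cases $a\fq$ is generated by an atom of $\cO$. By \eqref{eq:torsion},
\[
(a\fq)^{de\nu}=(x^d)^{M\nu}(\fq^d)^{e\nu}\quad\text{in }\Inv .
\]
The ideals $x^d$ and $\fq^d$ are principal, so the right side has a factorization in $\cO$ of length at least $M\nu$. Hence $\rho(\cO)\ge M/(de)$.
\end{proof}

\section{Consequences and refinements of the main theorem}\label{sec:cons}

\subsection{The catenary degree and the tame degree}
The distance between two factorizations is the larger of their lengths after common atoms have been cancelled. The catenary degree $\mathsf c$ of a monoid is the least $N$ such that any two factorizations of an element are joined by steps of distance at most $N$. The tame degree $\mathsf t$ is the least $N$ such that, whenever an atom $a$ divides an element, each factorization of that element is within distance $N$ of one containing $a$. One has $\mathsf c\le\mathsf t$, and the tame degree of a coproduct is the supremum of the tame degrees of its factors \cite[Section 1.6]{GHK}.

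\begin{corollary}\label{cor:tame}
In the situation of Theorem \ref{main},
\[
\mathsf c(\Inv)\le\mathsf t(\Inv)\le8\ell\,\rho(\Inv).
\]
\end{corollary}

\begin{proof}
Consider a localization $R\ne V$, and set $n=\lceil(\alpha+M)/e\rceil$. By \eqref{eq:upper}, $n\le2\kappa+2\le4\kappa$. Any product of $n$ atoms is divisible by every atom.

If an atom $a$ divides an element, each factorization of that element therefore has a subproduct $z$ of at most $n$ atoms with $a\mid z$. Divide $z/a$ by an atom of value $M$ for as long as the value is at least $\alpha+M$. This takes at most $n$ steps, and it leaves an element of $R$ whose factorizations have length less than $n$. So $z$ has a factorization of length at most $2n$ containing $a$. Hence $\mathsf t(R)\le8\kappa$, and Theorem \ref{main}(1) completes the proof.
\end{proof}

\subsection{Orders of small elasticity}
When the atoms are small enough, Proposition \ref{prop:sparse}(1) applies directly and the logarithms disappear.

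\begin{lemma}\label{lem:small}
Let $y\in R$ have value $b\ge1$, and suppose that $I_b\cdot I_b=I_{2b}$. Then $\pi^{3b-1}V\subset R$, and more than $b/2$ of the integers $b,\dots,2b-1$ are values of elements of $R$.
\end{lemma}

\begin{proof}
Set $A=y^{-1}I_b$ and $S=y^{-2}I_{2b}=A\cdot A$. By Proposition \ref{prop:sparse}(1), applied in $V/\pi^cV$ for large $c$, the lattice $S$ is a ring. We have $A\cap\pi^bV=yS$ and $|S/yS|=|V/yV|=|L|^b$. Multiplication maps $(A/yS)\times(A/yS)$ onto $S/yS$ and is not injective. Hence
\[
|I_b/I_{2b}|=|A/yS|>|L|^{b/2},
\]
which proves the assertion about values.

Let $S_j\subset L$ be the image of $\pi^{-j}S\cap V$, and write $|S_j|=|L|^{\sigma_j}$. Since $A\subset S$, we have
\begin{equation}\label{eq:half}
\sigma_0+\dots+\sigma_{b-1}>b/2 .
\end{equation}
Suppose that $S_j\ne L$. Then a non-trivial additive character of $L$ vanishes on $S_iS_{j-i}$ for $0\le i\le j$. Hence
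\begin{equation}\label{eq:pair}
\sigma_i+\sigma_{j-i}\le1\quad(0\le i\le j),\qquad\text{and so}\qquad \sigma_0+\dots+\sigma_j\le\frac{j+1}2 .
\end{equation}
Assume that such a $j\ge b-1$ exists, and take the least one. If $j=b-1$, then \eqref{eq:pair} contradicts \eqref{eq:half}. If $j\ge b+1$, then $\sigma_0+\dots+\sigma_j>b/2+(j-b)\ge(j+1)/2$, which contradicts \eqref{eq:pair}.

If $j=b$, then $y\in S$ gives $\sigma_0\le\sigma_b<1$. So $S_0$ is a proper subfield of $L$, and $\sigma_0\le1/2$. By \eqref{eq:pair}, $\sigma_1+\dots+\sigma_{b-1}\le(b-1)/2$. This again contradicts \eqref{eq:half}.

Thus $S_j=L$ for all $j\ge b-1$. As $S$ is a lattice, $\pi^{b-1}V\subset S$, and $\pi^{3b-1}V\subset y^2S\subset R$.
\end{proof}

\begin{theorem}\label{thm:gap}
An order $\cO$ in an algebraic number field is half-factorial if and only if $\rho(\cO)<4/3$.
\end{theorem}

\begin{proof}
Suppose that $\rho(\cO)<4/3$. Then $\mathsf D(\Pic(\cO))\le2$, so $|\Pic(\cO)|\le2$.

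Fix a localization $R=\cO_\fp$. Taking the class of the corresponding ideal defines a homomorphism $K^\times\to\Pic(\cO)$. Call an element \emph{even} if it lies in the kernel, and \emph{odd} otherwise. Let $\mathcal H$ be the monoid of even elements of $R$. Its atoms correspond to the atoms of $\cO$ supported at $\fp$. Let $y$ be a non-unit of $\mathcal H$ of least value $b$, and let $M_0$ be the largest value of an atom of $\mathcal H$. By \eqref{eq:torsion}, $M_0<4b/3$.

Let $a$ be an odd atom of $R$, and let $\fq\ne\fp$ be a non-principal invertible prime ideal. The relation
\[
(a\fq)^{2b\nu}=y^{2v(a)\nu}(\fq^2)^{b\nu}
\]
shows that $v(a)/b+1/2<4/3$. In particular $v(a)<b$. So $a^2$ is an atom of $\mathcal H$, and $v(a)\le M_0/2$.

We claim that $I_b\cdot I_b=I_{2b}$. An even element of $I_{2b}$ has value greater than $M_0$, so it is a product of two even non-units. An odd element of $I_{2b}$ has the form $az$ with an odd atom $a$ and $z\in\mathcal H$. Here $v(z)\ge2b-M_0/2>M_0$, so $z$ is a product of two even non-units. This proves the claim, and Lemma \ref{lem:small} applies. We deduce the following assertion.

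\smallskip
\noindent\textbf{B.} \emph{All atoms of $\mathcal H$ have value $b$, and all odd atoms of $R$ have value $b/2$.}

\smallskip
If $b=1$, then $M_0=1$ and there are no odd atoms. Let $b\ge2$. An even element of $R$ of value less than $3b$ is a product of at most two atoms of $\mathcal H$, so its value is at most $2M_0\le(8b-2)/3<3b-1$. Hence all elements of $\pi^{3b-1}V^\times\subset R$ are odd. It follows that $V^\times$ consists of even elements and that $\pi$ is odd. The parity of an element is therefore the parity of its value. In particular, $b$ and $M_0$ are even.

Let $b_1$ be the least odd value on $R$. Then $b/2\le b_1<b$. Among the values in $[b,2b-1]$, the even ones are at most $M_0$ and the odd ones are at least $b+b_1$. By Lemma \ref{lem:small},
\[
\frac{M_0-b+2}2+\frac{b-b_1+1}2>\frac b2 .
\]
Both sides are integers, so $M_0\ge b+b_1-1\ge\frac32b-1$. Together with $M_0<4b/3$, this gives $b\in\{2,4\}$. Since $M_0$ is even, $M_0=b$. Hence $b_1=1$ and $b=2$, which proves \textbf{B}.

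\smallskip
Write $b_\fp$ for the number $b$ attached to $\fp$, and consider the additive function $\mu=\sum_\fp v_\fp/b_\fp$ on $\Inv$. An atom of $\cO$ corresponds either to an atom of one of the monoids $\mathcal H$, or to a product of two odd atoms at different primes. In both cases $\mu$ takes the value $1$, by \textbf{B}. So every factorization of an element $z$ has length $\mu(z\cO)$, and $\cO$ is half-factorial. The converse is trivial.
\end{proof}

The order $\Z[3i]$ has elasticity $3/2$ \cite[Section 4]{Ph}, so the optimal constant in Theorem \ref{thm:gap} lies between $4/3$ and $3/2$. We have not determined it.

\end{document}
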